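\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bH}{\ensuremath{\mathbf{H}}}
\newcommand{\bM}{\ensuremath{\mathbf{M}}}
\newcommand{\bMd}{\ensuremath{\mathbf{M}_d}}
\newcommand{\bB}{\ensuremath{\mathbf{B}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}
\title[Exponential functional of two-sided L\'evy processes]{Series for the law of the exponential functional of two-sided L\'evy processes and Asian options}
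\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Patie expanded the tail of the exponential functional of a spectrally negative L\'evy process in a convergent power series. We obtain convergent expansions for processes with jumps of both signs, the negative jumps remaining arbitrary. When the positive jumps form a discrete mixture of exponentials, the exponents are real and we find the exact threshold of convergence. No other positive jumps give real exponents for every drift. When the positive jumps are bounded, a series with complex exponents converges on the whole half-line under a sector condition. No Diophantine assumption is needed. A formula for Asian options follows.

\medskip
\noindent\textsc{R\'esum\'e.} Nous d\'eveloppons en s\'erie convergente la queue de la fonctionnelle exponentielle de processus de L\'evy ayant des sauts des deux signes, sans restriction sur la forme des sauts n\'egatifs. Une formule pour les options asiatiques en r\'esulte.
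\end{abstract}

\maketitle

\section*{Version fran\c{c}aise abr\'eg\'ee}
Notons $\Psi$ l'exposant de Laplace d'un processus de L\'evy, \'eventuellement tu\'e, et $S$ la queue de sa fonctionnelle exponentielle. En l'absence de sauts positifs, Patie a exprim\'e $S$ par une s\'erie attach\'ee \`a l'unique z\'ero strictement positif de $\Psi$. Nous montrons qu'en pr\'esence de sauts positifs chaque z\'ero de $\Psi$ dans le demi-plan droit fournit une telle s\'erie, avec des logarithmes en cas de r\'esonance, et que leur somme, convenablement group\'ee, vaut $S$. Le Th\'eor\`eme \ref{thm:M} traite les sauts positifs compl\`etement monotones et donne le seuil exact de convergence. Le Th\'eor\`eme \ref{thm:C} en est une r\'eciproque. Le Th\'eor\`eme \ref{thm:B} couvre notamment les sauts positifs born\'es.

\section{Introduction}
Consider a real L\'evy process $\xi$ issued from $0$, with exponent
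\[
\psi(z)=\log\E[e^{z\xi_1}]=bz+\frac{\sigma^2}{2}z^2+\int_{\R}\big(e^{zr}-1-zr\mathbb{I}_{\{|r|<1\}}\big)\nu(dr),\qquad z\in i\R,
\]
and an independent exponential time $\e_q$ of rate $q\ge0$, with $\e_0=\infty$. We put
\[
\Psi=\psi-q,\qquad \Sigma=\int_0^{\e_q}e^{\xi_s}ds,\qquad S(t)=\P(\Sigma>t).
\]
The surveys \cite{BY,MS} describe the many settings in which $\Sigma$ occurs.

Suppose first that $\xi$ has unbounded variation and no positive jumps, and let $\gamma$ be the positive zero of $\Psi$. Patie \cite[Theorem 2.1]{P09} proved that, for some constant $C_\gamma$ and all $t>0$,
\begin{equation}\label{eq:patie}
S(t)=C_\gamma t^{-\gamma}\sum_{n\ge0}\frac{(-1)^n(\gamma)_n}{\prod_{k=1}^n\Psi(\gamma+k)}\,t^{-n},\qquad (\gamma)_n=\frac{\Gamma(\gamma+n)}{\Gamma(\gamma)}.
\end{equation}
He treated bounded variation in \cite{P12}. Patie and Savov \cite{PS} later computed the Mellin transform of $\Sigma$ for every L\'evy process, and deduced Mellin--Barnes integrals and asymptotics.

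With jumps of both signs, convergent series are to our knowledge available only for special families. These include rational exponents \cite{CK,K12}, some examples built from explicit Wiener--Hopf factors \cite{PPS}, and hypergeometric processes for almost every value of a scaling parameter \cite{KP}. For meromorphic processes, the Mellin transform is an infinite product of gamma functions \cite{HK14}. Small divisors are a real obstacle. For the supremum of a stable process, the series of \cite{HuK} can fail to converge absolutely \cite{K13}. For irrational indices, Hackmann and Kuznetsov \cite{HK13} restored convergence along partial sums chosen through continued fractions.

We borrow from \cite{HK13} the idea of selecting partial sums, but we select them by potential theory. This needs no formula for $\Psi$, and it extends \eqref{eq:patie} to classes with arbitrary negative jumps. Our standing assumption is

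\smallskip
\noindent\bH: either $q>0$ or $\xi$ drifts to $-\infty$, and $-\xi$ is not a subordinator.
\smallskip

\noindent It will be combined with one of the following.

\smallskip
\noindent\bM: on $(0,\infty)$, $\nu$ has the density $\int_{(0,\infty)}e^{-\rho r}\mu(d\rho)$, where $\mu$ is a positive measure, possibly zero. We write \bMd{} if moreover $\mu$ is carried by a set without accumulation point in $[0,\infty)$.

\smallskip
\noindent\bB: on some half-line $(a,\infty)$, $a\geq1$, $\nu$ has a density which is a finite, possibly empty, linear combination of functions $r^ke^{-\rho r}$ with $k\in\N=\{0,1,\dots\}$ and $\Re\rho>0$. Moreover $\Psi(iy)\ne0$ for large $y$, and
\begin{equation}\label{eq:sector}
\limsup_{y\to+\infty}\ \arg(-\Psi(iy))<\pi/2 .
\end{equation}
Finally, either $|\Psi(iy)|/y\to\infty$, or $\xi$ has positive jumps and they are bounded.
\smallskip

Condition \bM{} holds for the spectrally negative, stable, CGMY and normal inverse Gaussian processes. Condition \bMd{} holds for all spectrally negative and all meromorphic processes. In \bB, only the first sentence needs checking when $\sigma>0$. So \bB{} holds for every process with a Gaussian part and bounded positive jumps.

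Section 2 contains the theorems and their proofs, Section 3 the application to Asian options, and Section 4 two classical examples.

\section{Main results}
We write $z=x+iy$ throughout, and set $Q=\{x>0,\,y>0\}$ and $g(z)=\Psi(z)/z$. The letters $c,C$ denote positive constants which may change from line to line.

We first collect the known results that we use. By the Wiener--Hopf factorization \cite[Chapter VI]{B}, $\Psi(z)=-\phi_+(-z)\phi_-(z)$ on $i\R$, where $\phi_\pm$ are Bernstein functions. Here $\phi_+(0)>0$, and $\phi_+(0)/\phi_+$ is the Laplace transform of $\sup_{s<\e_q}\xi_s$. Any Bernstein function $\phi\not\equiv0$ satisfies
\begin{equation}\label{eq:bern}
c\min(x,1)\le\phi(x)\le\Re\phi(z)\le|\phi(z)|\le C(1+|z|),\qquad x\ge0 .
\end{equation}
Its Bernstein-gamma function
\[
W_\phi(z)=\lim_{n\to\infty}\frac{\phi(n)^z}{\phi(z)}\prod_{k=1}^n\frac{\phi(k)}{\phi(k+z)}
\]
is holomorphic and zero-free on $x>0$, with $W_\phi(z+1)=\phi(z)W_\phi(z)$ and $W_\phi(1)=1$. By \cite[Theorem 2.9]{BS}, see also \cite[Section 2]{MS}, we have uniformly on $x>0$
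\begin{equation}\label{eq:stir}
\log|W_\phi(z)|=\Re\int_1^{z+1}\log\phi(v)\,dv-\log|\phi(z)|-\tfrac12\log|\phi(z+1)|+O(1).
\end{equation}
Set $E(z)=\phi_+(-z)$ and $\Lambda(z)=1/W_{\phi_+}(-z)$, so that $\Lambda(z)=E(z)\Lambda(z-1)$. Theorem 2.4 of \cite{PS}, applied to $-\xi$, states that whenever $\phi_+(0)>0$,
\begin{equation}\label{eq:mellin}
m(z):=\E[\Sigma^z]=\frac{\phi_+(0)\,\Gamma(1+z)}{W_{\phi_-}(1+z)\,\Lambda(z)},\qquad -1<x\le0 .
\end{equation}
In particular $m$ has no zero in this strip.

Next we continue these functions to the right. Under \bM, the formula
\begin{equation}\label{eq:g}
\begin{split}
g(z)=b-\frac qz+\frac{\sigma^2z}2&+\int_{-\infty}^0\Big(|r|\mathbb{I}_{\{|r|<1\}}-\int_0^{|r|}e^{-zv}dv\Big)\nu(dr)\\
&+\int\Big(\frac1{\rho(\rho-z)}-\int_0^1re^{-\rho r}dr\Big)\mu(d\rho)
\end{split}
\end{equation}
extends $\Psi$ to $\{x>0\}\setminus\operatorname{supp}\mu$. Under \bB, $\Psi$ extends meromorphically to $x>0$, with finitely many poles.

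In both cases $\Psi(iy)\ne0$ for $y\ne0$. Under \bB, this is because such a zero would repeat at all its multiples. Under \bM, it would make $\xi$ a lattice compound Poisson process, so that $\mu=0$ and $-\xi$ is a subordinator. By Morera's theorem, $E=-\Psi/\phi_-$ therefore continues $E$ across $i\R\setminus\{0\}$. This continues $\Lambda$, and then $m$ by \eqref{eq:mellin}, and
\begin{equation}\label{eq:rec}
m(z)=-m(z-1)/g(z),\qquad x>0 .
\end{equation}

Under \bMd{} or \bB, $\E[e^{\epsilon\xi_1}]\le e^q$ for small $\epsilon>0$, so $\sup_{s<\e_q}\xi_s$ has an exponential moment. Hence $E$ is meromorphic on $\C$, and its zeros have real parts bounded below by a positive constant. They form the set $\cZ$ of zeros of $\Psi$ in $x>0$. The function $m$ is meromorphic on $x>-1$, with poles in $\cP=\cZ+\N$. For $s\in\cP$ we define
\[
T_s(t)=-\Res_{z=s}\frac{m(z)t^{-z}}{z}.
\]
By \eqref{eq:rec}, $t^sT_s(t)$ is a polynomial in $\log t$. Its degree is less than the number of zeros of $\Psi$ in $s-\N$, counted with multiplicity. Call $\gamma\in\cZ$ \emph{non-resonant} if it is simple and no other point of $\cZ$ lies in $\gamma+\mathbb Z$. In that case \eqref{eq:rec} gives
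\begin{equation}\label{eq:terms}
T_{\gamma+n}(t)=C_\gamma\frac{(-1)^n(\gamma)_n}{\prod_{k=1}^n\Psi(\gamma+k)}\,t^{-\gamma-n},\qquad C_\gamma=\frac{m(\gamma-1)}{\Psi'(\gamma)},
\end{equation}
where $1/\Psi=0$ at a pole of $\Psi$. So each non-resonant zero contributes one copy of \eqref{eq:patie}.

Finally, under \bM, let
\[
\lambda(r)=\int_1^r\log|g(v+i)|\,dv,\qquad t_*=\limsup_{r\to\infty}e^{-\lambda(r)/r}\in[0,\infty].
\]
Let $\mathcal L_Y$ be the boundary of the half-strip $\{x>-\frac12,\ |y|<Y\}$, run from $\infty-iY$ to $\infty+iY$.

\begin{thm}\label{thm:M}
Assume \bH{} and \bM.
\begin{enumerate}
\item We have $t_*=0$ if and only if $|g(r+ir)|\to\infty$ as $r\to\infty$. This is the case when $\sigma>0$. If $g(r+ir)\to d\in\C$, then $t_*=1/|d|$.
\item For $\tau>t_*$ and $Y$ large enough,
\begin{equation}\label{eq:hankel}
S(t)=1+\frac1{2\pi i}\int_{\mathcal L_Y}m(z)t^{-z}\frac{dz}z,\qquad t>\tau .
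\end{equation}
Moreover, $t_*$ is the infimum of the $\tau>0$ for which $w\mapsto S(e^w)$ extends to a holomorphic function of exponential type on $\Re w\ge\log\tau$.
\item Under \bMd, the points of $\cZ$ are real and simple. There are numbers $c_n\sim n$, independent of $t$, such that for every $t>t_*$
\begin{equation}\label{eq:series}
S(t)=\lim_{n\to\infty}\sum_{s\in\cP,\ s<c_n}T_s(t),
\end{equation}
with an error at most $(t_*/t+o(1))^n$. The formula may be differentiated term by term. If $t_*=0$ and the gaps of $\cP$ are bounded below, the series converges absolutely.
\end{enumerate}
\end{thm}

By (2), the threshold $t_*$ is sharp. Indeed, if $\tau<t_*$, no series or integral of powers $t^{-s}$, $s\ge0$, can converge absolutely to $S(t)$ on $[\tau,\infty)$. The next result shows that \bMd{} is sharp as well.

\begin{thm}\label{thm:C}
Fix $\sigma$, $\nu$ and $q>0$. Suppose that, for every $b\in\R$ and $A>0$, $S(t)$ agrees up to $O(t^{-A})$, as $t\to\infty$, with a finite linear combination of functions $t^{-s}(\log t)^k$, $s>0$, $k\in\N$. Then \bMd{} holds. If $\sigma>0$, the converse is also true.
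\end{thm}

Beyond \bMd, one must therefore allow complex exponents.

\begin{thm}\label{thm:B}
Assume \bH{} and \bB. There are $c>0$, numbers $R_n\to\infty$ and finite sets $\cP_n$, with
\[
\cP\cap\{|s|<R_n\}\subset\cP_n\subset\cP\cap\{|s|\le2R_n\},
\]
such that, locally uniformly in $t>0$,
\[
S(t)=\sum_{s\in\cP_n}T_s(t)+O(e^{-cR_n}).
\]
The formula may be differentiated term by term.
\end{thm}

The terms of these series are explicit. The cuts $c_n$ and $\cP_n$ are only shown to exist.

\subsection{Two lemmas}
\begin{lem}\label{lem:mean}
Let $F$ be holomorphic on a disc of radius $1/4$ centred at $z_0$. Suppose that $|F(z)|\le K\min(1,|x|)^{-2}\min(1,|y|)^{-2}$ there. Then $|F(z_0)|\le CK$, with $C$ absolute.
\end{lem}
\begin{proof}
Apply the area mean value inequality to $\log|F|$.
\end{proof}

The second lemma produces our contours. Statements of this kind are due to Lewis, Rossi and Weitsman \cite{LRW}. We prove the crude version we need by an energy estimate in the manner of Agmon.

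\begin{lem}\label{lem:path}
Let $\cR$ be a closed rectangle with sides parallel to the axes and of length at most $\ell$. Let $\Omega\subset\cR$ be open in $\C$, and let $J\subset\Omega$ be a closed horizontal or vertical segment of length $1$. Let $u:\cR\to[0,K]$ be continuous, with $u\ge1$ on $J$, and subharmonic and locally Lipschitz in $\Omega$. Then some polygonal path in $\{u>0\}$, of length at most $3K\ell^{3/2}$, joins $J$ to $\cR\setminus\Omega$.
\end{lem}
\begin{proof}
On $\{u>0\}$, let $d(z)\in[0,\infty]$ be the infimum of the lengths of the polygonal paths from $J$ to $z$ within that set. Let $0<l<\inf\{d(z):u(z)>0,\ z\notin\Omega\}$. Put $\chi=(1-d/l)^+$ and $v=(u-\frac12)^+$.

We have $|\nabla\chi|\le1/l$. Extended by zero, $\chi v$ and $\chi^2v$ are Lipschitz and supported in the compact subset $\{u\ge\frac12,\ d\le l\}$ of $\Omega$. As $v$ is subharmonic, $\int\nabla v\cdot\nabla(\chi^2v)\le0$. Therefore
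\[
\int|\nabla(\chi v)|^2=\int\nabla v\cdot\nabla(\chi^2v)+\int v^2|\nabla\chi|^2\le K^2\ell^2/l^2 .
\]
Along each line meeting $J$ at a right angle, $\chi v$ falls from at least $\frac12$ to $0$ within distance $\ell$. So the left side is at least $1/(4\ell)$, and $l\le2K\ell^{3/2}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:M}}
\emph{Step 1: horizontal growth.} For $z\in Q$ we have $\int_0^{r}e^{-xv}\sin(yv)\,dv\ge0$ for all $r>0$. Hence each term of \eqref{eq:g} has nonnegative imaginary part. By \bH, $g$ is not a real constant, so $\Im g>0$ on $Q$. For two-sided completely monotone jumps, this property is at the heart of \cite{Ro,Kw}.

Both $g(\sqrt\zeta)$ and $-1/g(\sqrt\zeta)$ map the upper half-plane into itself. Their Nevanlinna representations give
\begin{equation}\label{eq:pick}
|g(z)|^{\pm1}\le C(1+|z|^4)/(xy),\qquad z\in Q .
\end{equation}
Let $h=\log g$, with $0<\Im h<\pi$. The gradient estimate for bounded harmonic functions, and Cauchy's theorem on $[1,x]\times[1,y]$, give
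\begin{equation}\label{eq:h}
|h'(z)|\le\frac{\pi}{\min(x,y)},\qquad \Big|\int_1^x\Re h(v+iy)\,dv-\lambda(x)\Big|\le\pi y\qquad(x,y\ge1).
\end{equation}
By \eqref{eq:rec}, $m$ is holomorphic and zero-free on $\{x>-1,\,y>0\}$. If $n$ is the integer with $x-n\in[1,2)$, then $\log|m(z)|=\log|m(z-n)|-\sum_{k=0}^{n-1}\Re h(z-k)$. Replacing the sum by an integral costs at most $\int_1^x|h'(v+iy)|\,dv$. Thus
\begin{equation}\label{eq:hor}
\big|\log|m(z)|+\lambda(x)\big|\le\pi x/y+C(y),\qquad x\ge2,\ y\ge1 .
\end{equation}

\emph{Step 2: proof of (1).} Fix $\delta\in(0,1]$ and let $r$ be large. By \eqref{eq:h}, $\lambda(r)/r$ is within $\pi\delta$ of $\int_{1/r}^1\Re h(r(v+i\delta))\,dv$, and
\[
|h(r(v+i\delta))-h(r+ir)|\le C(\delta)+\pi\log(1/v).
\]
Taking $\delta=1$ gives $\lambda(r)/r=\log|g(r+ir)|+O(1)$. This proves the equivalence and the case $d=0$. If $\sigma>0$, then $g(z)\sim\sigma^2z/2$ on the diagonal.

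If $g(r+ir)\to d\ne0$, then $h(r\,\cdot)\to\log d$ locally uniformly in $Q$, by Vitali's theorem. Dominated convergence, followed by $\delta\to0$, gives $\lambda(r)/r\to\log|d|$.

\emph{Step 3: proof of \eqref{eq:hankel}.} By \eqref{eq:mellin}, $|m(z)|\le m(x)\le C/(1+x)$ for $-1<x\le0$. By \eqref{eq:rec} and \eqref{eq:pick}, $|m(z)|\le C|z|^4/x^2$ for $0<x\le1$, $y\ge1$. Lemma \ref{lem:mean} removes the factor $x^{-2}$ when $y\geq 2$. Iterating \eqref{eq:rec}, we get $\log|m(z)|\le C|z|\log|z|$ for $x\ge-\frac12$, $y\ge2$.

Let $Y\ge2$ satisfy $t_*e^{\pi/Y}<\tau$. By \eqref{eq:hor}, $m(z)\tau^{-z}$ is bounded on the boundary of the quadrant $\{x\ge-\frac12,\,y\ge Y\}$. The Phragm\'en--Lindel\"of principle and symmetry yield
\begin{equation}\label{eq:PL}
|m(z)|\le C\tau^x,\qquad x\ge-\tfrac12,\ |y|\ge Y .
\end{equation}
Let $\e$ be an independent standard exponential variable and let $0<\epsilon<1$. Mellin inversion gives the absolutely convergent integral
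\[
\P(\Sigma e^{-\epsilon\e}\le t)=-\frac1{2\pi i}\int_{-\frac12+i\R}\frac{m(z)t^{-z}}{z(1+\epsilon z)}\,dz .
\]
For $t>\tau$, \eqref{eq:PL} allows us to bend the line into $\mathcal L_Y$ and then to let $\epsilon\to0$. This is \eqref{eq:hankel}.

\emph{Step 4: sharpness.} By \eqref{eq:hankel} and \eqref{eq:PL}, the extension in (2) exists for all $\tau>t_*$. Conversely, suppose that it exists for some $\tau=e^{w_0}$ and is bounded by $Ce^{A|w|}$. For $-1<x<0$,
\[
-\frac{m(z)}z=\int_{-\infty}^{w_0}e^{wz}(1-S(e^w))\,dw-\frac{\tau^z}z-\int_{w_0}^\infty e^{wz}S(e^w)\,dw .
\]
The first integral is holomorphic on $x>-1$, and the last one on $x<0$. For $x<-A$ and $y>A$, the path of the last one can be rotated to $w_0+i[0,\infty)$. This continues it to the half-plane $y>A$. Hence $|m(z)|\le C|z|\tau^x$ for $x\ge1$, $y\ge A+1$. By \eqref{eq:hor}, $t_*\le\tau e^{\pi/y}$ for all large $y$, so $t_*\le\tau$.

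\emph{Step 5: crossing the real axis.} Assume \bMd. The zeros of $g$ are real and simple, because $\Im g>0$ on $Q$ and $g(\bar z)=\overline{g(z)}$. We may suppose $t_*<\infty$.

Fix a branch of $\log m$ on $\{x>-1,\,y>0\}$. The function $\log m(z)-\log m(z-1)+h(z)$ is constant on $Q$. Also $\arg m$ is bounded on bounded parts of $\{|x|\le\frac12,\,y>0\}$, since $m$ is meromorphic near their closure. So there is $K\ge1$ such that, for every $Y$,
\begin{equation}\label{eq:arg}
|\arg m(z)|\le Kx+C(Y),\qquad x\ge0,\ 0<y\le36Y .
\end{equation}

Let $t_*<\tau'<\tau$, and choose $\epsilon\in(0,1)$ with $\tau'e^{2\epsilon}<\tau$. Take $Y\ge2\pi/\epsilon$ so large that \eqref{eq:PL} holds with $\tau'$. Put $Y'=36Y$ and $\eta=\epsilon/K$. Take $D\geq2$ so large that $2\cosh(1/Y')\le\frac\eta{12}\cosh(D/Y')$. On $\cR=[n-D,n+D]\times[0,Y']$, define
\[
\omega=\frac{2\epsilon n-\lambda(n)-\log m}{Kn},\qquad v=\Re\tanh\frac\omega2=\frac{\sinh\Re\omega}{\cosh\Re\omega+\cos\Im\omega}.
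\]
For large $n$, \eqref{eq:arg} gives $|\Im\omega|<\pi/2$. So $v$ is harmonic inside $\cR$, and $|v|\le1$. It extends continuously to $\cR$, with value $1$ at the zeros of $m$ and $-1$ at its poles.

By \eqref{eq:pick}, $\lambda(x)-\lambda(n)=O(\log n)$ on $\cR$. So \eqref{eq:hor} shows that, for large $n$, $\eta\le\Re\omega\le3\eta$ at the heights $Y$ and $Y'$. At these heights, therefore, $\eta/3\le v\le3\eta$. Consider
\[
u=\frac6\eta\Big(v-\frac{3\eta y}{Y'}-\frac{2\cosh((x-n)/Y')\cos(y/Y')}{\cosh(D/Y')}\Big)^+ .
\]
It is subharmonic and at most $6/\eta$. It vanishes on the top and the vertical sides of $\cR$. It is at least $1$ on $J=[n,n+1]+iY$.

Lemma \ref{lem:path} gives a path in $\{u>0\}$ from $J$ to $\partial\cR$, of length bounded in $n$. We stop it at its first boundary point, which must be a real number $c_n(\tau)$. On this path $v>0$. Hence $|m|\le e^{2\epsilon n-\lambda(n)}\le\tau^n$ there, for large $n$.

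Complete the path by the horizontal half-line from its initial point to $\infty+iY$, and add the mirror image. We obtain a contour $\mathcal C_n$ in $\{x\ge n-D,\ |y|\le Y'\}$, oriented like $\mathcal L_Y$, which meets $\R$ only at $c_n(\tau)$. The integrals $\int_{\mathcal C_n}|m(z)|\tau^{-x}|dz|$ are bounded in $n$. Move $\mathcal L_Y$ to $\mathcal C_n$ in \eqref{eq:hankel}. The pole at $0$ cancels the term $1$. Thus, for $\Re w\ge\log\tau$ and $n\geq n_0(\tau)$,
\begin{equation}\label{eq:rem}
\Big|S(e^w)-\sum_{s<c_n(\tau)}T_s(e^w)\Big|\le C(\tau)\,e^{Y'|\Im w|}\big(\tau e^{-\Re w}\big)^{n-D}.
\end{equation}
Now let $\tau=\tau_n\downarrow t_*$ so slowly that eventually $n\ge n_0(\tau_n)$, and $\log^+C(\tau_n)+Y'+D=o(n)$. Put $c_n=c_n(\tau_n)$. This gives \eqref{eq:series} and the error bound. The convergence is locally uniform in $\Re w>\log t_*$, which justifies differentiation.

\emph{Step 6: absolute convergence.} Suppose that the gaps of $\cP$ are at least $\delta\in(0,1]$. The Nevanlinna measure of $F(\zeta)=-1/g(\sqrt\zeta)$ is carried by $(-\infty,0]\cup\{\gamma^2:\gamma\in\cZ\}$. Let $s\in\cP$, $|z-s|=\delta/2$ and $k\in\N$, with $s-k\ge2$. Put $\zeta=(z-k)^2$ and $\zeta_0=(s-k+i)^2$.

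Then $|\zeta-\zeta_0|\le C(s-k)$, while $\zeta$ is at distance at least $c(s-k)$ from the carrier. The Nevanlinna representation gives
\[
|F(\zeta)-F(\zeta_0)|\le C|\zeta-\zeta_0|\frac{\Im F(\zeta_0)}{\Im\zeta_0}\le C|F(\zeta_0)| .
\]
When $s-n\in[1,2)$, the value $m(z-n)$ is bounded, because $z-n$ is at distance at least $\delta/2$ from $\cP$. So \eqref{eq:rec} gives $|m(z)|\le C^s|m(s+i)|$. By \eqref{eq:hor} and Cauchy's estimate, $|T_s(t)|\le C(t)^se^{-\lambda(s)}$. This is summable over $\cP$ if $t_*=0$. \qed

\subsection{Proof of Theorem \ref{thm:C}}
The last sentence follows from \eqref{eq:rem}. Assume now that the expansions exist, and show the drift as a subscript.

The function $m_b$ is holomorphic near $i\R$, and $m_b(z)=z\int_0^\infty t^{z-1}S(t)\,dt$ for small $x>0$. Hence $m_b$ is meromorphic on $x>-1$, with real poles only. By \eqref{eq:mellin}, $\Lambda_b$ and $E_b$ are meromorphic on $\C$. So $\Psi_b$ is meromorphic on $x>0$, its poles have no finite accumulation point, and \eqref{eq:rec} holds. Comparing boundary values gives $g_b=g_0+b$. Let $P$ be the set of poles of $g_0$ in $Q$.

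Suppose that $g_0$ takes a real value in $Q$. Being an open map, it does so at uncountably many points, hence at some $z_0\notin P+\N$. Take $b=-g_0(z_0)$, and $n$ with $-1<\Re z_0-n\le0$. Then
\[
m_b(z_0-n)=m_b(z_0)\prod_{k=0}^{n-1}\big(-g_b(z_0-k)\big)=0,
\]
contrary to \eqref{eq:mellin}. So $\Im g_0$ has constant sign on $Q\setminus P$, which forces $P=\emptyset$. The sign is positive, since $g_0(z)\sim-q/z$ at $0$.

It follows that \eqref{eq:pick} holds for $g_0$. Also, at each of its poles $\rho_j>0$, $\Psi_0(z)\sim\mu_j/(\rho_j-z)$ with $\mu_j>0$. The Nevanlinna measure of $g_0(\sqrt\zeta)$ has mass $2\mu_j$ at $\rho_j^2$, so $\sum_j\mu_j\rho_j^{-4}<\infty$.

For $x\le0$, let $\psi_+(z)$ be the part of the L\'evy--Khintchine integral over $r>0$. The remaining part of $\Psi_0$ is holomorphic on $x>0$. Both parts are $O(1+|z|^2)$ on their half-planes. Therefore
\[
\psi_+(z)-\sum_j\frac{\mu_j(z/\rho_j)^4}{\rho_j-z}
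\]
extends to an entire function bounded by $C(1+|z|)^5/|xy|$. By Lemma \ref{lem:mean}, it is a polynomial of degree at most $5$. Differentiating six times, we find for $z<0$
\[
\int_0^\infty e^{zr}r^6\,\nu(dr)=\sum_j\frac{6!\,\mu_j}{(\rho_j-z)^7}.
\]
Thus $\nu(dr)=\sum_j\mu_je^{-\rho_jr}dr$ on $(0,\infty)$. \qed

\subsection{Proof of Theorem \ref{thm:B}}
\emph{Step 1: reduction to a choice of contours.} By symmetry we work in $y\ge0$. Put
\[
A_\pm(y)=\int_0^y\arg\phi_\pm(iv)\,dv,\qquad V(z)=\log|\Lambda(z)|-A_+(y).
\]
We have $|A_\pm'|\le\pi/2$ and $(A_--A_+)'(y)=\arg(-\Psi(iy))$. By \eqref{eq:sector}, $A_-(y)-A_+(y)\le(\frac\pi2-\kappa)y+C$ for some $\kappa\in(0,1)$.

In \eqref{eq:stir}, integrate along the imaginary axis up to height $y$, then horizontally, and use \eqref{eq:bern}. With \eqref{eq:mellin} and Stirling's formula for $\Gamma$, this gives
\begin{align}
|V(z)|&\le C(1+|x|)\log(2+|z|), && x\le0,\label{eq:V}\\
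\log|m(z)|&\le-\kappa y-V(z)+C(2+x)\log(2+|z|), && x>-1,\ |z+1|\ge\tfrac12.\label{eq:mV}
\end{align}
In particular $m$ decays exponentially on $-\frac12+i\R$. So \eqref{eq:hankel} holds for all $t>0$, with this line in place of $\mathcal L_Y$.

For a sequence $R\to\infty$, we shall construct simple arcs $\mathcal A_R$ in $\{R\le|z|\le2R\}$, of length $O(R^4)$, with two properties. First, $\mathcal A_R$ joins the line $x=-\frac12$ to the positive real axis inside $\{x>-\frac12,\,y>0\}$. Second, for each $K>1$ and all large $R$,
\begin{equation}\label{eq:goal}
|m(z)|\le e^{-\kappa R/4}K^{-x},\qquad z\in\mathcal A_R .
\end{equation}
The theorem then follows from the residue theorem. We take for $\cP_n$ the points of $\cP$ enclosed by $\mathcal A_{R_n}$, its mirror image and the line $x=-\frac12$. Differentiation in $t$ only introduces polynomial factors in $z$, which are harmless.

\emph{Step 2: factorization.} For bounded positive jumps, a related product over the zeros of $\Psi$ appears in \cite{KPe}. For $x\geq0$ and large $|z|$ we have $|\Psi(z)|\le C|z|^2e^{ax}$. By \eqref{eq:bern} and Lemma \ref{lem:mean},
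\begin{equation}\label{eq:E}
|E(z)|\le C|z|^2e^{ax^+}\qquad\text{for large }|z| .
\end{equation}
Let $B_0$ be the finite Blaschke product of the right half-plane which cancels the poles of $E$. The function $B_0(z)E(z)/E(-z)$ is holomorphic near $\{x\ge0\}$ and has modulus one on $i\R$. By \eqref{eq:E} and Phragm\'en--Lindel\"of, its product with $e^{-az}$ is an inner function. Let $\gamma_j=x_j+iy_j$ be the zeros of $E$, with multiplicity. The canonical factorization gives $\sum_jx_j|\gamma_j|^{-2}<\infty$ and, for some $\beta\in\R$,
\begin{equation}\label{eq:inner}
\log\Big|\frac{B_0(z)E(z)}{E(-z)}\Big|=\beta x-\sum_jG_j(z),\qquad G_j(z)=\frac12\log\Big(1+\frac{4xx_j}{|z-\gamma_j|^2}\Big).
\end{equation}

Suppose that $\beta\le0$. Then $E(z)=O(|z|)$ at infinity, so $E$ is rational. Nontrivial bounded positive jumps would make $\Psi$ grow exponentially on $(0,\infty)$. Hence \bB{} gives $|g(iy)|\to\infty$.

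This forces $|E(z)|\sim c|z|$ and $|\phi_-(iy)|\to\infty$. Since $1/(1+\phi_-)$ is the Poisson integral of its boundary values, $|g(z)|\to\infty$ as $|z|\to\infty$ in $x\ge0$. Choose $\theta\in(0,1)$ such that no $x_j$ lies in $\theta+\mathbb Z$. For $R\in\theta+\N$, let $\mathcal A_R$ be the broken line through $-\frac12+iR$, $R+iR$ and $R$. Then \eqref{eq:goal} follows by iterating \eqref{eq:rec} back to the strip $-1<x\le0$, where \eqref{eq:V}, \eqref{eq:mV} and $|m(z)|\le m(x)$ apply.

From now on $\beta>0$.

\emph{Step 3: good lines.} Let $\epsilon_R=R^{-2}\sum_{|\gamma_j|\le4R}x_j$. Then $\sum_k\epsilon_{2^k}<\infty$, so $\epsilon_R\log R\to0$ along a sequence, to which we restrict $R$. The number $L=\sqrt R+R\sqrt{\epsilon_R/\log R}$ satisfies
\[
L\log R=o(R),\qquad \epsilon_RR=o(L).
\]
Set
\[
G^\sharp(z)=\sum_{0\le k<x}\ \sum_{|\gamma_j|\le4R}G_j(z-k).
\]
For $|z|\le2R$, the zeros with $|\gamma_j|>4R$ contribute at most $8x\sum_{|\gamma_j|>4R}x_j|\gamma_j|^{-2}$ to the sum in \eqref{eq:inner}. For large $R$ this is at most $\beta x/2$. We also have $|B_0|\le1$ and $|E(-z)|\ge\phi_+(0)$. Iterating $\Lambda(z)=E(z)\Lambda(z-1)$ and using \eqref{eq:V}, we obtain
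\begin{equation}\label{eq:low}
V(z)\ge\beta x^2/4-G^\sharp(z)-Cx-C\log R,\qquad x>0,\ |z|\le2R .
\end{equation}

We first choose a vertical line. We have $\sup_yG_j(v+iy)=\log\frac{v+x_j}{|v-x_j|}$. Since $x_j\ge c$, the integral of this function over $0<v<R+1$ is at most $Cx_j\log R$. Hence
\[
\int_R^{R+1}\sup_yG^\sharp(x+iy)\,dx\le C\epsilon_RR^2\log R=o(R^2).
\]
We fix $X\in[R,R+1]$ such that $G^\sharp(X+iy)\le\beta X^2/8$ for all $y$.

Next, call $y$ \emph{good} if $G^\sharp(x+iy)\le\beta x^2/8$ for all $x\ge L$. The function $v\mapsto G_j(v+iy)$ is unimodal on $(0,\infty)$, with maximum $\arsinh(x_j/|y-y_j|)$. Therefore
\[
\sup_{x\ge L}\frac{G^\sharp(x+iy)}{x^2}\le\sum_{|\gamma_j|\le4R}\Big(\int_0^\infty\frac{G_j(v+iy)}{\max(v,L)^2}\,dv+\frac2{L^2}\arsinh\frac{x_j}{|y-y_j|}\Big).
\]
Now $\int_\R G_j(v+iy)\,dy=2\pi\min(v,x_j)$. So the integral of the right side over $R\le y\le2R$ is at most $C\epsilon_RR^2(L^{-1}+L^{-2}\log R)=o(R)$. Thus all $y\in[R,2R]$ are good, apart from a set of measure $o(R)$.

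For $|z|\le2R$, the last term of \eqref{eq:mV} is at most $C_1(2+x)\log R$, with $C_1$ fixed. With \eqref{eq:low} and $L\ge\sqrt R$, this shows that
\begin{equation}\label{eq:small}
\log|m(z)|\le-\kappa R/3-x\log R
\end{equation}
whenever $|z|\le2R$ and either $x=X$, or $x\ge L$ and $y\ge R$ is good. Note that \eqref{eq:small} implies \eqref{eq:goal} for $x\ge-\frac12$. It remains to reach one of these lines from $x=-\frac12$.

\emph{Step 4: leaving the imaginary axis.} We use a harmonic measure estimate of Carleman type. By scaling, there is an absolute $p\in(0,1)$ such that, for large $L$, planar Brownian motion does each of the following with probability at least $p$.
\begin{enumerate}
\item[(a)] Started within distance $2$ of $0$, it hits $[L,2L]$ before leaving the rectangle $(-L,3L)\times(-L,L)$.
\item[(b)] Started in the interval $(-L,L)$, it hits $\{x=-L\}$ before $\{|y|=L\}$.
\end{enumerate}
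Let $\delta=p\kappa/16$ and $\cR=[-L,X]\times[R,(1+\delta)R]$, a subset of $\{|z|\le2R\}$. By Step 3, there is a good height $y_0=(1+\delta/2)R+o(R)$. There are also $N\ge cR/L$ good heights of $\cR$ on each side of $y_0$, all at distance at least $L$ from each other, from $y_0$, and from the top and bottom. Note that $N/\log R\to\infty$. Let $\Omega$ be the interior of $\cR$ with the slits $[L,X]+iy$ removed at these $2N+1$ heights. Let $J=-\frac12+i[y_0,y_0+1]$.

Write $\Delta(z)$ for the distance from $z$ to the top and bottom of $\cR$. Let $f$ solve the Dirichlet problem in $\Omega$ with boundary values
\[
\tfrac12\kappa R\min(1,x^+/L)-R^3(1-\Delta(z))^+ .
\]
All boundary points are regular, so $f$ is continuous on $\cR$. Clearly $f\le\kappa R/2$.

To reach $\{\Delta\le1\}$ from $J$ before leaving $\Omega$, Brownian motion must cross $N$ of the chosen heights at points with $|x|<L$. By (b) and the strong Markov property, this has probability at most $2(1-p)^{N-1}=o(R^{-3})$. Together with (a), this gives $f\ge p\kappa R/2-o(1)$ on $J$. Define
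\[
U=\log|\Lambda|-A_+(R)-(C_1+1)\,x\log R,\qquad u=(U+f-p\kappa R/4)^+ .
\]
The poles of $\Lambda$ have bounded imaginary parts. So $u$ is continuous on $\cR$, and subharmonic and locally Lipschitz in $\Omega$.

By \eqref{eq:V} and $L\log R=o(R)$, we have $|U|\le2\delta R=p\kappa R/8$ on $\cR\cap\{x\le0\}$. By \eqref{eq:E}, $U\le CR^2$ on $\cR$. Hence $u\le CR^2$ on $\cR$, $u\ge1$ on $J$, and $u=0$ on the left side, top and bottom of $\cR$.

Lemma \ref{lem:path} gives a path in $\{u>0\}$, of length $O(R^{7/2})$, from $J$ to a slit or to the side $x=X$. On it $U\ge-\kappa R/2$, so that
\[
V\ge-\kappa R/2-2\delta R+(C_1+1)\,x\log R .
\]
Since $2\delta\le\kappa/8$, \eqref{eq:mV} shows that \eqref{eq:small} holds along the path. Keep the part of the path after its last visit to $x=-\frac12$. Continue along the slit, if needed, to $x=X$, and then descend to the real axis. Erasing loops gives $\mathcal A_R$. \qed

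\section{A Geman--Yor type formula with two-sided jumps}
Up to elementary factors, $\E[(\Sigma-K)^+]$ is the Laplace transform, with respect to maturity, of the price of an Asian call on $e^\xi$. Geman and Yor \cite{GY} evaluated it for Brownian motion, and Patie \cite{P09,P13} for spectrally negative processes. The contours of Section 2 extend their formulas.

\begin{thm}
Assume \bH{} and $\E[e^{\xi_1}]<e^q$. Suppose either that \bB{} holds and $K>0$, or that \bMd{} holds and $K>t_*$. In the second case put $\cP_n=\cP\cap(0,c_n)$. Then
\[
\E[(\Sigma-K)^+]=-\lim_{n\to\infty}\sum_{s\in\cP_n}\Res_{z=s}\frac{m(z)K^{1-z}}{z(z-1)} .
\]
If $\gamma$ is non-resonant, the point $s=\gamma+j$ contributes
\[
\frac{C_\gamma}{\gamma-1}\,\frac{(-1)^j(\gamma-1)_j}{\prod_{k=1}^j\Psi(\gamma+k)}\,K^{1-\gamma-j}.
\]
\end{thm}
\begin{proof}
We have $\E[\Sigma]=1/(q-\psi(1))<\infty$. So $m$ has no pole in $-1<x\le1$, and $m(1)=\E[\Sigma]$. By Mellin inversion,
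\[
\E[(K-\Sigma)^+]=\frac1{2\pi i}\int_{-\frac12+i\R}\frac{m(z)K^{1-z}}{z(z-1)}\,dz .
\]
Move the line to the contours built in the proofs of Theorems \ref{thm:M} and \ref{thm:B}. The same bounds show that the remainders tend to zero. The poles at $0$ and $1$ contribute $K-\E[\Sigma]$. This equals $\E[(K-\Sigma)^+]-\E[(\Sigma-K)^+]$, which proves the first formula. The second follows from \eqref{eq:terms} and the identity $(\gamma)_j/(\gamma+j-1)=(\gamma-1)_j/(\gamma-1)$.
\end{proof}

\section{The one-sided and stable cases revisited}
Let $\xi$ have no positive jumps. Then \bMd{} holds with $\mu=0$, and $\cZ=\{\gamma\}$. If the variation is unbounded, \eqref{eq:g} and Fatou's lemma give $\Re g(r+ir)\to\infty$, so $t_*=0$. Theorem \ref{thm:M} and \eqref{eq:terms} then reduce to \eqref{eq:patie}. The asymptotic formula for $C_\gamma$ in \cite{P09} expresses $S(0+)=1$, and the density follows by differentiation. If the variation is bounded and the drift is $d>0$, then $t_*=1/d$, in agreement with \cite{P12}.

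With jumps of both signs, unbounded variation no longer implies $t_*=0$. Take $\Psi(z)=-z\cot(\pi z)$, the hypergeometric exponent with all four parameters equal to $\frac12$. By \cite[Proposition 1]{KP}, the process satisfies \bMd{} and has unbounded variation. Yet $g(r+ir)\to i$, so $t_*=1$.

Finally, let $Z$ be strictly stable of index $\alpha\in(1,2)$, with characteristic exponent of modulus $|y|^\alpha$, and let $\mathfrak p=\P(Z_1>0)$. The Lamperti transformation \cite[Section 2]{KP} gives $\P(\sup_{s\le1}Z_s<v)=S(v^{-\alpha})$, where
\[
\Psi(z)=\frac1\pi\,\Gamma(\alpha-\alpha z)\,\Gamma(1+\alpha z)\sin\big(\pi\alpha(z-\mathfrak p)\big).
\]
The density of the positive jumps is a multiple of $e^{-r}(1-e^{-r/\alpha})^{-1-\alpha}$, so \bMd{} holds. Since $|g(r+ir)|$ is of order $r^{\alpha-1}$, we have $t_*=0$. Also $\cZ\subset\mathfrak p+\alpha^{-1}\N$. Thus, for every $\alpha\in(1,2)$ and every $v>0$,
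\[
\P\Big(\sup_{s\le1}Z_s<v\Big)=\lim_{n\to\infty}\sum_{s\in\cP,\ s<c_n}T_s(v^{-\alpha}).
\]
For irrational $\alpha$ this is the expansion of \cite{HK13}, with possibly different cuts. For rational $\alpha$, which that paper leaves aside, the gaps of $\cP$ are bounded below, so the series converges absolutely. Its terms then contain powers of $\log v$ in general, with coefficients determined by \eqref{eq:mellin} and \eqref{eq:rec}.

\end{document}
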